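\documentclass{article}
\usepackage{amsmath, amsthm, amssymb, tikz}

\newcommand{\eps}{\varepsilon}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{prop}{Proposition}

\title{A Short Proof for the Tur\'an Densities of $\{1,2\}$-hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $\{1,2\}$-hypergraph is a graph in which some single vertices also count
as edges. Johnston and Lu found the Tur\'an density of every hypergraph $H$
whose edge sizes are exactly $1$ and $2$. It is
$2-\frac{1}{\chi-1}$ when the $2$-edges form a graph of chromatic number
$\chi\geq 3$, and it is $\frac54$, $\frac98$ or $1$ otherwise.

We give a short proof of this classification that assumes no earlier result,
not even the Erd\H{o}s--Stone theorem. Writing the Lubell function as an
average over pairs of vertices leads to one linear inequality for the degrees.
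In each of the four cases, this inequality allows $H$ to be embedded greedily.
\end{abstract}

\section{Introduction}
Let $H$ be a hypergraph whose set of edge sizes is $R(H)=\{1,2\}$, and let
$H^2$ be the graph formed by its $2$-edges. The Tur\'an problem for $H$ asks
how dense a large $H$-free hypergraph with these edge sizes can be. Density is
measured by the Lubell function, which adds the density of the $1$-edges to
the density of the $2$-edges. The limiting answer is the Tur\'an density
$\pi(H)$.

For an ordinary graph $F$ with at least one edge, the corresponding limit is
$1-\frac{1}{\chi(F)-1}$, by the theorem of Erd\H{o}s, Stone and Simonovits
\cite{ErSt,ErSi}. Johnston and Lu \cite{JL} introduced the non-uniform problem
with a view to extremal poset theory. They determined $\pi(H)$ whenever
$R(H)=\{1,2\}$ (Theorem 4 of the arXiv version, stated below as
Theorem~\ref{main}). The values that occur are
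\[1,\quad \frac98,\quad \frac54,\quad\text{and}\quad 2-\frac1r
\ \text{ for } r\geq 2.\]

Their proof quotes the Erd\H{o}s--Stone--Simonovits theorem when $H^2$ is not
bipartite. For the other cases, they prove a non-uniform supersaturation lemma
and combine it with Erd\H{o}s's theorem on complete $k$-partite $k$-graphs
\cite{Er64}, to show that $\pi$ is invariant under blowing up. Three small
hypergraphs are then treated separately, the hardest by an optimization in two
variables. Peng, Peng, Tang and Zhao \cite{PPTZ} approached the non-bipartite
case through Lagrangians. Their argument passes through the equality of $\pi$
with its homomorphism version, which is another form of blow-up invariance.
We know of no other proof of the full classification.

The proof given here uses no supersaturation, no theorem on uniform
hypergraphs and no optimization. The Erd\H{o}s--Stone--Simonovits theorem for
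non-bipartite graphs is a consequence of it rather than an ingredient. The idea
is to share each $1$-edge equally among the pairs that contain it. The Lubell
function becomes the average weight of a pair, so we may pass to a subgraph of
large minimum weighted degree. In that subgraph, the blow-up that we need can
be built one class at a time.

Several parts of the argument are borrowed. The four lower bound constructions,
and the choice of a blow-up containing $H$ in each case, are those of
\cite{JL}. Reducing to large minimum degree and then adding classes by the
pigeonhole principle is the classical route to the Erd\H{o}s--Stone theorem;
see \cite{ErSt,BoEr}, or \cite{Go} for a recent account. The double count in
Lemma~\ref{l:greedy} is the standard one behind \cite{ErSt,KST}. Our
contribution is the degree condition \eqref{eq:deg}, and the observation that
it makes one greedy lemma sufficient for all four cases.

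Section 2 fixes the notation. In section 3, we prove the two lemmas. In
section 4, we apply them to obtain the classification.

\section{Notation}
A {\em $\{1,2\}$-graph} is a hypergraph $G$ all of whose edges have size $1$ or
$2$. A vertex $v$ is {\em black} if $\{v\}$ is an edge, and {\em white}
otherwise. Put $b(v)=1$ if $v$ is black and $b(v)=0$ if $v$ is white.
Adjacency, paths and the degree $d(v)$ refer to the graph $G^2$ on $V(G)$
formed by the $2$-edges.

Suppose that $G$ has $n$ vertices. We write $B$ and $W$ for its sets of black
and white vertices, $d_B(v)$ and $d_W(v)$ for the numbers of neighbors of $v$
in these sets, and $x:=|B|/n$. The {\em Lubell function} of $G$ is
\[h_n(G):=x+\frac{|E(G^2)|}{\binom n2}.\]

We write $H\subseteq G$ if some injection $V(H)\to V(G)$ sends edges to edges;
if there is none, $G$ is {\em $H$-free}. Thus black vertices must go to black
vertices, while white vertices may go anywhere. Let $\pi_n(H)$ be the largest
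value of $h_n(G)$ over all $H$-free $\{1,2\}$-graphs on $n$ vertices, and let
$\pi(H):=\lim_{n\to\infty}\pi_n(H)$. The existence of the limit will follow
from our bounds.

\begin{definition}
The {\em closed path} $\bar P_k$ is the path on $k$ vertices with black ends
and white interior vertices.
\end{definition}

\begin{definition}
Let $F$ be a graph on $[m]:=\{1,\ldots,m\}$. The {\em blow-up} $F(s)$ has $m$
disjoint classes of $s$ vertices each. The $i$-th and $j$-th classes are
completely joined whenever $ij\in E(F)$.
\end{definition}

\section{Minimum Degree and Blowing-up}
The following condition takes the place of large minimum degree.

\begin{definition}
A $\{1,2\}$-graph on $n$ vertices is {\em $(c,\eps)$-rich} if every vertex $v$
satisfies
\begin{equation}\label{eq:deg}
\frac{d(v)}{n}\geq c+\eps-\frac{x+b(v)}{2}.
\end{equation}
\end{definition}

\begin{lemma}{\bf (Minimum degree)}\label{l:rich}
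Let $c,\eps,n_0>0$. If $N$ is large enough, then every $\{1,2\}$-graph $G$ on
$N$ vertices with $h_N(G)\geq c+2\eps$ has a $(c,\eps)$-rich induced subgraph
on at least $n_0$ vertices.
\end{lemma}

{\bf Proof:}
Give each pair $uv$ of distinct vertices the weight
\[w(uv):=\mathbf{1}_{uv\in E(G)}+\frac{b(u)+b(v)}{2}\leq 2.\]
The total weight is $|E(G^2)|+\frac{N-1}{2}|B|=\binom N2h_N(G)$.
Choose $U\subseteq V(G)$ to maximize
\[\Phi(U):=\sum_{uv\in\binom U2}w(uv)-(c+\eps)\binom{|U|+1}{2},\]
and put $n:=|U|$. Then
$n^2\geq\Phi(U)\geq\Phi(V(G))\geq\eps\binom N2-(c+\eps)N$,
so $n\geq n_0$ when $N$ is large. For every $v\in U$, the inequality
$\Phi(U)\geq\Phi(U\setminus\{v\})$ gives
\[(c+\eps)n\leq\sum_{u\in U\setminus\{v\}}w(uv)\leq d(v)+\frac{xn+b(v)n}{2},\]
where $d(v)$ and $x$ are computed in the subgraph induced by $U$. This is
\eqref{eq:deg}. \hfill $\square$

\medskip
The second lemma concerns ordinary graphs. It says that if $F$ can be built
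vertex by vertex, always with linearly many choices, then $F(s)$ can be built
class by class.

\begin{lemma}{\bf (Greedy blow-up)}\label{l:greedy}
Let $m,s\geq1$ and $0<\eps<1$, and let $n$ be large enough in terms of these.
Let $F$ be a graph on $[m]$, let $G$ be a graph on $n$ vertices, and let
$V_1,\ldots,V_m\subseteq V(G)$, not necessarily disjoint. Suppose that for
every $i\in[m]$ and all $v_1\in V_1,\ldots,v_{i-1}\in V_{i-1}$,
\begin{equation}\label{eq:ext}
\big|\{v\in V_i\colon vv_j\in E(G)\text{ for all } j<i \text{ with }
ij\in E(F)\}\big|\geq\eps n.
\end{equation}
Then $G$ contains a copy of $F(s)$ whose $i$-th class lies in $V_i$ for
every $i$.
\end{lemma}

{\bf Proof:}
We use induction on $m$, for all $s$ at once. For $m=1$, the hypothesis reads
$|V_1|\geq\eps n$, and $\eps n\geq s$.

Let $m\geq2$ and $t:=\lceil 2s/\eps\rceil$. By induction, $G$ contains
$(F-m)(t)$ with its classes in $V_1,\ldots,V_{m-1}$. Split this copy into $t$
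disjoint transversals, each consisting of one vertex from every class. For the
$k$-th transversal, let $S_k\subseteq V_m$ be the set in \eqref{eq:ext} with
$i=m$. Let $p$ be the number of vertices lying in at least $s$ of the sets
$S_1,\ldots,S_t$. Then
\[\eps nt\leq\sum_{k=1}^t|S_k|\leq pt+sn\leq pt+\frac{\eps nt}{2},\]
so $p\geq\eps n/2$. By the pigeonhole principle, some $s$ of the sets $S_k$
share at least $\eps n/\big(2\binom ts\big)\geq ms$ vertices. Keep the
corresponding $s$ transversals, which form a copy of $(F-m)(s)$. As the $m$-th
class, take $s$ of the shared vertices outside this copy. \hfill $\square$

\section{Tur\'an Densities of $\{1,2\}$-hypergraphs}
Fix $H$ with $R(H)=\{1,2\}$, and let $s:=|V(H)|$. Each proposition below
asserts that $\pi(H)=c$ for some $c$. For the lower bound, we exhibit $H$-free
$\{1,2\}$-graphs with $h_n\to c$. If the upper bound
$\limsup\pi_n(H)\leq c$ failed, then Lemma~\ref{l:rich} would give arbitrarily
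large $H$-free $(c,\eps)$-rich $\{1,2\}$-graphs, for some fixed
$\eps\in(0,1)$.

So in each proof we let $G$ be $(c,\eps)$-rich on $n$ vertices, with $n$ large
in terms of $\eps$ and $H$, and we show that $H\subseteq G$. We estimate the
numbers of black and white neighbors by combining \eqref{eq:deg} with
\[d_B(v)\geq d(v)-(1-x)n \qquad\text{and}\qquad d_W(v)\geq d(v)-xn.\]
Also, if there is a white vertex, we may apply \eqref{eq:deg} to it and use
$d(v)<n$. Hence
\begin{equation}\label{eq:x}
x=1\qquad\text{or}\qquad x>2(c-1+\eps).
\end{equation}

\begin{prop}\label{p:chi}
If $\chi(H^2)=r+1\geq3$, then $\pi(H)=2-\frac1r$.
\end{prop}

{\bf Proof:}
The balanced complete $r$-partite graph with all vertices black is $H$-free
and has $h_n\to2-\frac1r$.

For the upper bound, $c\geq\frac32$, so \eqref{eq:x} forces every vertex of $G$
to be black. By \eqref{eq:deg}, each vertex has at most $(\frac1r-\eps)n$
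non-neighbors, itself included. So any $r$ or fewer vertices have at least
$\eps n$ common neighbors. Lemma~\ref{l:greedy}, with $F=K_{r+1}$ and all
$V_i=B$, gives an all-black $K_{r+1}(s)$, which contains $H$.
\hfill $\square$

\begin{prop}\label{p:54}
If $H^2$ is bipartite and $\bar P_2\subseteq H$, then $\pi(H)=\frac54$.
\end{prop}

{\bf Proof:}
Color $\lfloor n/2\rfloor$ vertices black, and join two vertices unless both
are black. This avoids $\bar P_2$ and has $h_n\to\frac12+\frac34=\frac54$.

For the upper bound, \eqref{eq:x} gives $x>\frac12$. So $B$ is non-empty, and
every $v\in B$ satisfies
\[\frac{d_B(v)}{n}\geq\frac x2-\frac14+\eps\geq\eps.\]
In particular $|B|\geq\eps n$. Lemma~\ref{l:greedy}, with $F=K_2$ and
$V_1=V_2=B$, gives an all-black $K_2(s)$. This contains $H$, because $H^2$ is
bipartite. \hfill $\square$

\begin{prop}\label{p:98}
If $H^2$ is bipartite, $\bar P_2\nsubseteq H$, and $\bar P_{2k}\subseteq H$ for
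some $k\geq2$, then $\pi(H)=\frac98$.
\end{prop}

{\bf Proof:}
Color $\lfloor 3n/4\rfloor$ vertices black, and join two vertices when their
colors differ. Every path with black ends has an odd number of vertices, so
this avoids $\bar P_{2k}$. It has $h_n\to\frac34+\frac38=\frac98$.

For the upper bound, suppose first that $x\geq\frac34$. Then every $v\in B$
satisfies
\[\frac{d_B(v)}{n}\geq\frac x2-\frac38+\eps\geq\eps,\]
and we finish as in Proposition~\ref{p:54}. Now suppose that $x<\frac34$. Then
$W$ is non-empty, and every $v\in W$ satisfies
\[\frac{d_W(v)}{n}\geq\frac98-\frac{3x}{2}+\eps\geq\eps
\qquad\text{and}\qquad
\frac{d_B(v)}{n}\geq\frac18+\frac x2+\eps\geq\eps.\]
In particular $|W|\geq\eps n$. So Lemma~\ref{l:greedy} applies to the path $F$
with edges $31$, $12$, $24$, and the sets $V_1=V_2=W$, $V_3=V_4=B$.
\begin{center}
\begin{tikzpicture}[bl/.style={circle, draw=black, fill=black},
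wh/.style={circle, draw=black, fill=white}, scale=1.5]
\node at (0,0) [bl] (v3) [label=below:{$3$}] {};
\node at (1,0) [wh] (v1) [label=below:{$1$}] {};
\node at (2,0) [wh] (v2) [label=below:{$2$}] {};
\node at (3,0) [bl] (v4) [label=below:{$4$}] {};
\draw [ultra thick] (v3)--(v1)--(v2)--(v4);
\end{tikzpicture}
\end{center}
To embed $H$ in the resulting $F(s)$, let $A\cup A'$ be a bipartition of $H^2$.
Send the white vertices of $A$ to class $1$ and its black vertices to
class $4$. Send the white vertices of $A'$ to class $2$ and its black vertices
to class $3$. No two black vertices of $H$ are adjacent, so every edge is
preserved. \hfill $\square$

\begin{prop}\label{p:1}
If $H^2$ is bipartite and $H$ contains no $\bar P_{2k}$ with $k\geq1$, then
$\pi(H)=1$.
\end{prop}

{\bf Proof:}
The $\{1,2\}$-graph with all vertices black and no $2$-edges is $H$-free and
has $h_n=1$.

For the upper bound, \eqref{eq:x} gives $|B|\geq\eps n$, and \eqref{eq:deg}
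gives $d(v)\geq\eps n$ for all $v$. Lemma~\ref{l:greedy}, with $F=K_2$,
$V_1=B$ and $V_2=V(G)$, gives a $K_2(s)$ whose first class is black. In each
component of $H^2$ the black vertices lie on one side, since a path between
opposite sides has an even number of vertices. Embed $H$ by sending that side
of each component to the first class, and the other side to the second.
\hfill $\square$

\medskip
Propositions \ref{p:chi}--\ref{p:1} cover every $H$, so we have proved the
classification.

\begin{theorem}{\bf (Johnston and Lu \cite{JL})}\label{main}
Let $H$ be a hypergraph with $R(H)=\{1,2\}$. If $H^2$ is not bipartite, then
\[\pi(H)=2-\frac{1}{\chi(H^2)-1}.\]
If $H^2$ is bipartite, then
\[\pi(H)=\begin{cases}
\frac54 & \text{if } \bar P_2\subseteq H;\\[2pt]
\frac98 & \text{if } \bar P_2\nsubseteq H \text{ but } \bar P_{2k}\subseteq H
          \text{ for some } k\geq2;\\[2pt]
1       & \text{if } H \text{ contains no } \bar P_{2k} \text{ with } k\geq1.
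\end{cases}\]
\end{theorem}

\end{document}
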